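\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\RR}{{\mathsf R}}
\newcommand{\MM}{{\mathsf M}}
\newcommand{\rr}{{\bf r}}
\newcommand{\uu}{{\bf u}}
\newcommand{\UU}{{\bf U}}
\newcommand{\xx}{{\bf x}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\Sb}{{\textstyle\sum_b}}
\begin{document}

\title{Shear modulus and force indeterminacy of model granular networks.\\ Exact relations and bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulated bead packings with few contacts, the shear modulus $G$ is proportional to the contact stiffness times the degree of force indeterminacy per unit volume, and it escapes the variational estimates that bracket the bulk modulus $B$. Available derivations of this law are approximate, or concern bonds whose directions cannot be realized in Euclidean space. We derive the law, with its coefficient, for three-dimensional networks of unilateral Hertz contacts in mechanical equilibrium. Asperity heights are exponentially distributed, the probability of initial contact has a Gaussian profile in the branch vector, and the statistics of grain centers are invariant under shear. For one choice of Hertz prefactors the law is an identity, at every pressure and sample size. For identical contacts we obtain upper and lower bounds on $G$ which merge as the force-weighted fraction of redundant contacts goes to zero. The same fraction bounds $G/B$, and is shown to take arbitrarily small values in large loaded samples. The results cover isotropic frictionless networks and stacks of rotating grains with tangential forces. The lower bound, a counterpart for $G$ of the Reuss bound on $B$, extends to non-Gaussian profiles.
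\end{abstract}
\maketitle

\section{Introduction}

The elastic moduli of a granular packing carry information on its contact network. Agnolin and Roux~\cite{AR} examined this connection in simulated isotropic assemblies of Hertzian beads. They enclosed the bulk modulus $B$ between a Voigt and a Reuss bound, obtaining the latter by rescaling the existing contact forces. No trial forces were available for a shear stress. The shear modulus $G$ was thus left with a Voigt bound only, too large by a factor of up to three. In poorly coordinated samples they observed that
\be
G\propto K_N\,H/\Omega ,
\label{eq:law}
\ee
where $K_N$ is a typical contact stiffness, $\Omega$ the volume, and $H$ the degree of force indeterminacy, \emph{i.e.}, the number of independent self-balanced sets of contact forces. Similar observations were made on frictionless spheres~\cite{OSLN} and frictional disks~\cite{Somfai}.

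Relation~\eqref{eq:law} requires a statistical hypothesis: the kagome lattice has a finite shear modulus with $H/\Omega\to0$~\cite{Lub}. Wyart~\cite{Wyart} obtained it by treating self-balanced forces as random vectors. It also follows from effective medium theories~\cite{FTG,DeG} and from an orientational average of the stiffness matrix~\cite{ZS}. The closest exact result we know of is that of Zaccone~\cite[Sec.~7]{Zac}, who proves~\eqref{eq:law} on average for springs with independent random directions on a fixed graph. As he points out, those bond vectors do not close around loops, and the proof does not carry over to networks embedded in space. That model also has $G/B=3/5$, whereas $G/B$ is small in tenuous packings.

Here we establish~\eqref{eq:law} for networks that are embedded in three dimensions, transmit compressive forces only, and select their own contacts on reaching equilibrium. In the simplest isotropic case we find
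\be
G=G_0\equiv\frac{\ell^2}{3}\,\frac{\ave{\bar K H}}{\Omega}.
\label{eq:main}
\ee
Brackets denote sample averages, $\ell$ is a known length setting the range of the branch vectors, and $\bar K$ is a mean contact stiffness defined below. Equation~\eqref{eq:main} holds when the Hertz prefactor scales suitably with the branch length. If all contacts obey the same Hertz law, then
\be
\frac{G_0}{1+\frac79\chi}\le G\le\Big(1-\frac{\chi}{12}\Big)G_0 ,
\label{eq:bracket}
\ee
where $\chi$ is proportional to the force-weighted fraction of redundant contacts. In both cases $G/B\le5\chi/3$.

Our method is to compare a sample with a sheared copy, which is equally probable and has the same self-balanced forces. It combines the affine invariance of statics~\cite{CW} with the idea of statistical tilt symmetry, developed for elastic manifolds in random media~\cite{SVBO} and used in approximate form for directed polymers~\cite{BD}. The ensembles are designed to have this symmetry. They are not the monodisperse packings simulated in~\cite{AR}.

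Sections~\ref{sec:model} and~\ref{sec:conf} define the model and the ensembles. The shear modulus is evaluated in Section~\ref{sec:moduli}, and weakly indeterminate networks are treated in Section~\ref{sec:poor}. Sections~\ref{sec:comp} and~\ref{sec:conc} discuss earlier predictions and the limits of the approach. Technical steps are given in the appendices.

\section{Model and basic definitions\label{sec:model}}

\subsection{Contact law}

We work in a periodic cell, in the approximation of small displacements~\cite{Roux}. Geometric stiffness terms are thus omitted, as in~\cite{AR}. A \emph{pair} consists of a grain $i$ and one periodic image of another grain $j$, with branch vector $\rr$ from $i$ to $j$. Each pair bears potential contacts, or \emph{asperities}, labelled $b$. Asperity $b$ can push along a vector $\nn_b$, on a line through the midpoint of the pair. We do not normalize $\nn_b$, and we write ${\bf n}_b=\nn_b/|\nn_b|$. Central forces correspond to $\nn_b=\rr_b$.

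Let $\UU$ gather the periodic displacements $\uu_i$ and the small rotations, written as antisymmetric matrices $W_i$. Under a strain $\epsilon$, positive in compression, the deflection is $h_b=\Delta_b/|\nn_b|$, with
\be
\begin{aligned}
\Delta_b&=(\RR\UU)_b+\nn_b\cdot\epsilon\,\rr_b-g_b,\\
(\RR\UU)_b&=\nn_b\cdot\big[\uu_i-\uu_j+\tfrac12(W_i+W_j)\rr_b\big].
\end{aligned}
\label{eq:R}
\ee
$\RR$ is the rigidity matrix. The initial opening is $g_b/|\nn_b|$, and we call $g_b$ the gap. A contact is closed if $\Delta_b>0$. Its energy and the first two derivatives thereof are then
\be
V_b=\tfrac25k_b\Delta_b^{5/2},\quad
\omega_b=k_b\Delta_b^{3/2},\quad
\kappa_b=\tfrac32k_b\Delta_b^{1/2}.
\ee
All three vanish for open contacts. The force is $\omega_b\nn_b$ and the stiffness is $K_{N,b}=\kappa_b|\nn_b|^2$. We take
\be
k_b=k\,|\nn_b|^{-\beta},\qquad\beta=\tfrac52\ \text{ or }\ \beta=0 .
\ee
For $\beta=5/2$ all contacts are identical, with normal force $kh^{3/2}$. For $\beta=0$ the Hertz prefactor is $k|\nn_b|^{5/2}$.

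\subsection{Equilibrium and macroscopic elasticity}

Equilibrium minimizes $\EE=\sum_bV_b$ over $\UU$, whence $\RR^T\omega=0$. The forces are unique and involve finitely many contacts (Appendix~\ref{app:reg}). The mean stress,
\be
\sigma=\Omega^{-1}\ave{\Sb\,\omega_b\,\nn_b\otimes\rr_b},
\ee
is symmetric by the balance of moments.

Restrict $\RR$ to the closed contacts and regard $\kappa$ as a diagonal matrix. Let $\Pi$ be the orthogonal projector onto the kernel of $\RR^T\kappa^{1/2}$, and let $\MM=\kappa^{1/2}\Pi\kappa^{1/2}$. For any vector $e$ of imposed increments of $\Delta$,
\be
e\cdot\MM e=\min_{\UU}\Sb\,\kappa_b(e+\RR\UU)_b^2 ,
\ee
so that $0\le\MM\le\kappa$. The elastic tensor is given by
\be
E:C:E=\Omega^{-1}\ave{e^E\cdot\MM e^E},\qquad e^E_b=\nn_b\cdot E\,\rr_b .
\label{eq:C}
\ee
These are the usual moduli of a fixed contact network, with all displacements and rotations relaxed~\cite{AR,Lub}. The choice $E={\bf 1}/3$ gives $B$. The modulus $G=C_{xzxz}$ corresponds to
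\be
e_b=\tfrac12(\nu_xr_z+\nu_zr_x)_b .
\label{eq:e}
\ee

\subsection{Degree of force indeterminacy}

The degree of force indeterminacy at fixed cell is $H=\dim\ker\RR^T=\mathrm{tr}\,\Pi$. We call $\rho_b=\Pi_{bb}\in[0,1]$ the \emph{redundancy} of contact $b$. Its mean over the $N_c$ closed contacts is $H/N_c$, the fraction of contacts in excess. The stiffness $\bar K$ in~\eqref{eq:main} is the mean of $K_N$ with weights $\rho_b$:
\be
H=\Sb\,\rho_b,\qquad \bar KH=\Sb\,\rho_bK_{N,b}.
\ee

\section{Equilibrium configurations\label{sec:conf}}

\subsection{Random gaps}

We use exponentially distributed asperity heights, after Greenwood and Williamson~\cite{GW}. On each pair, independently, the values $(\nn,\xi)$ form a Poisson process of intensity $\lambda e^{-\xi}d\xi\,\pi_\rr(d\nn)$, with $\xi$ real and $\pi_\rr$ specified below. The gaps are
\be
g_b=\delta\,[\Psi(\rr_b,\nn_b)-\xi_b].
\label{eq:g}
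\ee
The constant $\delta$ sets the roughness scale. At $\UU=0$ and $\epsilon=0$, the mean number of closed contacts is $\lambda e^{-\Psi}\pi_\rr(d\nn)$. A strain merely subtracts $\nn\cdot\epsilon\rr/\delta$ from the \emph{profile} $\Psi$, so we absorb it in $\Psi$ and set $\epsilon=0$.

\subsection{Three ensembles}

\emph{Ensemble I: isotropic centers, central forces.} Lattices of cell volume $\Omega$ carry a probability measure invariant under all linear maps of determinant one~\cite{Siegel}. We draw the lattice of periods from it, so that the cell has no preferred direction. Grain centers form a Poisson process of density $n_0$ in the cell, and $\nn=\rr$.

\emph{Ensemble O: isotropic centers, oblique forces.} The centers are as in I, but $\pi_\rr$ is the Lebesgue measure. The dependence of $\Psi$ on $\nn$ then controls the inclination of the forces.

\emph{Ensemble S: stacks of rough grains.} The cell holds $L\ge3$ horizontal layers a distance $d$ apart. Each is an $L\times L$ square array of spacing $d$, shifted horizontally by an independent uniform vector. The third period also has an independent uniform horizontal offset. Only adjacent layers interact, and pairs are oriented so that $r_z=d$. We set $\nn=\rr+{\bf t}$, where ${\bf t}$ takes, with equal weights, three horizontal values of equal length $0<t<d$ and zero sum. Forces lie in a cone of half-angle $\arcsin(t/d)$ about $\rr$, and three closed asperities of different types block sliding. This is a geometric model of friction, in the spirit of~\cite{POS}.

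Let $A$ be a traceless matrix. Apply $e^{sA}$ to the periods, the centers and the vectors $\nn_b$, keeping the heights $\xi_b$. \emph{This leaves the probability law unchanged} in I and O. It does so in S too for the simple shear
\be
A={\bf e}_x\otimes{\bf e}_z ,
\label{eq:A}
\ee
which translates each layer and fixes ${\bf t}$. A dot will denote $d/ds$ along this transformation.

We assume $\Psi$ to be even in $(\rr,\nn)$, smooth for $\rr\ne0$, and such that
\be
\Psi\ge c_1w-c_2,\qquad|\dot\Psi|+|\ddot\Psi|\le c_2w,
\label{eq:hyp}
\ee
with positive constants and $w=(1+|\rr|^2+|\nn|^2)^q$. Here $q\ge1$, and $q>1$ in ensemble O. The main example, in I and S, is the \emph{Gaussian profile}
\be
\Psi=\tfrac12\,\nn\cdot Y\rr ,
\label{eq:gauss}
\ee
with $Y$ symmetric and positive definite. This form is preserved by loading, since a strain changes $Y$ into $Y-2\epsilon/\delta$.

\subsection{Stress and force indeterminacy}

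Widening one gap relaxes its contact at the rate $\partial\Delta_b/\partial g_b=-\rho_b$. An integration by parts against the exponential density (Appendix~\ref{app:parts}) therefore gives
\begin{align}
\sigma&=\delta D,\quad D\equiv\Omega^{-1}\ave{\Sb\,\rho_b\kappa_b\,\nn_b\otimes\rr_b},\label{eq:D}\\
\ave{\EE}&=\delta\,\ave{\Sb\,\rho_b\omega_b}.\label{eq:E}
\end{align}
This step adapts two known facts: the stiffness of an exponentially rough interface is proportional to its load~\cite{GW}, and integration by parts counts the degrees of freedom of a constrained least squares fit~\cite{Stein,MW}. It involves only the diagonal of $\MM$, and so does not determine any modulus.

In I and S one has $\nu_z=r_z$, so that
\be
D_{zz}=\Omega^{-1}\ave{\Sb\,\rho_bK_{N,b}\,n_{b,z}^2}.
\ee
In ensemble I with an isotropic profile, $D_{zz}=\ave{\bar KH}/3\Omega$.

\section{Elastic moduli\label{sec:moduli}}

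\subsection{Two identities}

Let $T=e^{sA}$. In the transformed sample, substitute $\uu_i=T^T\uu_i'$ and $W_i=T^TW_i'T$ for the displacements $\uu_i'$ and rotations $W_i'$. This restores the original form~\eqref{eq:R} of $\RR$. The coefficients $\omega_b(s)$ of the transformed sample are therefore those of the \emph{original} network, with modified gaps $g_b(s)$ and prefactors $k_b(s)$.

Set $\eta_b=\dot k_b/k_b$. On closed contacts, $\dot\omega_b=\eta_b\omega_b+\kappa_b\dot\Delta_b$ and $\omega_b=\frac23\kappa_b\Delta_b$. Since $\dot\Delta+\dot g$ lies in the range of $\RR$, and $\RR^T\dot\omega=0$, we get
\be
\dot\omega=-\MM v,\qquad v_b\equiv\dot g_b-\tfrac23\eta_b\Delta_b .
\label{eq:omdot}
\ee
The mean of any integrable quantity is independent of $s$. Appendix~\ref{app:reg} shows that the means used below may be differentiated with~\eqref{eq:omdot}, and that contacts which open or close add no term.

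Consider first $Q=\sum_b(\eta_bV_b-\omega_b\dot g_b)$. From $V_b=\frac25k_b^{-2/3}\omega_b^{5/3}$ we have $\dot V_b=\frac23(\Delta_b\dot\omega_b-\eta_bV_b)$. Hence
\[
\dot Q=v\cdot\MM v-\Sb\,\omega_b\ddot g_b-\Sb\,\theta_bV_b,
\]
with $\theta_b=\frac23\eta_b^2-\dot\eta_b$. Since $\ave{\dot Q}=0$,
\be
\ave{v\cdot\MM v}=\delta\ave{\Sb\,\omega_b\ddot\Psi_b}+\ave{\Sb\,\theta_bV_b}.
\label{eq:W1}
\ee

Now specialize to the shear~\eqref{eq:A} and consider $Q=\sum_b\omega_be_b$, with $e$ as in~\eqref{eq:e}. As $\dot e_b=(\nu_zr_z)_b$, the condition $\ave{\dot Q}=0$ reads
\be
\ave{e\cdot\MM v}=\Omega\,\sigma_{zz},
\label{eq:W2}
\ee
provided $G$ is finite. For this shear, $\eta=-\beta n_xn_z$ and $\dot\eta=-\beta n_z^2(1-2n_x^2)$. Both vanish if $\beta=0$. If $\beta=5/2$,
\be
\begin{aligned}
\theta&=\beta n_z^2(1-\tfrac13n_x^2)\le\beta,\\
\eta^2+\dot\eta&=\beta n_z^2(\tfrac92n_x^2-1)\le\beta,
\end{aligned}
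\label{eq:ang}
\ee
where the last step uses $n_x^2\le1-n_z^2$. The averages of these two expressions over the unit sphere are $7/9$ and $-1/12$.

\subsection{A lower bound for the shear modulus}

As $\MM\ge0$, Schwarz's inequality gives $\ave{e\cdot\MM v}^2\le\Omega G\,\ave{v\cdot\MM v}$. Inserting \eqref{eq:W1} and~\eqref{eq:W2}, we obtain
\be
G\ge\frac{\Omega\,\sigma_{zz}^2}{\delta\ave{\Sb\,\omega_b\ddot\Psi_b}+\ave{\Sb\,\theta_bV_b}} .
\label{eq:reuss}
\ee
This holds in all three ensembles whenever $\sigma_{zz}\ne0$, for any profile obeying~\eqref{eq:hyp}. Like the Reuss bound on $B$, it involves only moments of the existing contact forces.

Suppose that $\sigma_{zz}>0$, and let $\ell$ be a length such that
\be
\ave{\Sb\,\omega_b\ddot\Psi_b}\le\Omega\sigma_{zz}/\ell^2 .
\label{eq:ell}
\ee
Using \eqref{eq:D} and~\eqref{eq:E}, define
\be
\begin{aligned}
G_0&=\ell^2\sigma_{zz}/\delta=\ell^2D_{zz},\\
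\chi&=\frac{\ell^2\ave{\EE}}{\delta\,\Omega\sigma_{zz}}
=\frac{\ell^2}{\overline{\nu_zr_z}}\;\overline{\rho},
\end{aligned}
\label{eq:chi}
\ee
where $\overline{f}=\ave{\sum_b\omega_bf_b}/\ave{\sum_b\omega_b}$. Up to a ratio of squared lengths, $\chi$ is thus the force-weighted version of $H/N_c$. Inequality~\eqref{eq:reuss} yields
\be
G\ge G_0/(1+\beta\chi).
\label{eq:low}
\ee

Condition~\eqref{eq:ell} can often be checked without knowing the forces. In ensemble I with a radial profile $\Psi(r)$, the angular average of $\ddot\Psi$ is $(r^2\Psi''+4r\Psi')/15$. It then suffices that $\Psi''+4\Psi'/r\le5/\ell^2$. This includes $e^{-\Psi}\propto r^pe^{-r^2/2\ell^2}$ for all $p\ge0$, a profile which suppresses short branch vectors.

\subsection{Exact value and bracketing}

Take the Gaussian profile in I or S, with $Y$ diagonal and $Y_{xx}=\ell^{-2}$. Then
\be
\dot g=(\delta/\ell^2)\,e,\qquad\ddot\Psi=\nu_zr_z/\ell^2 .
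\label{eq:key}
\ee
Thus \emph{shearing the sample changes the gaps exactly as a macroscopic strain would}, and~\eqref{eq:ell} is an equality.

If $\beta=0$, then $v=\dot g$, and~\eqref{eq:W1} gives at once
\be
G=G_0=\frac{\ell^2}{\Omega}\,\ave{\Sb\,\rho_bK_{N,b}\,n_{b,z}^2}.
\label{eq:exact}
\ee
In ensemble I with $Y=\ell^{-2}{\bf 1}$, this is Eq.~\eqref{eq:main}.

For $\beta=5/2$, use $\MM\le\kappa$ and $\kappa_b\Delta_b^2=\frac{15}{4}V_b$ to write
\be
\ave{(\dot g-v)\cdot\MM(\dot g-v)}\le\tfrac53\ave{\Sb\,\eta_b^2V_b}.
\label{eq:diff}
\ee
Together with~\eqref{eq:W1}, this shows that $G$ is finite. Put $X=\delta\Omega\sigma_{zz}/\ell^2$. The terms on the left of~\eqref{eq:diff} are
\[
\begin{aligned}
\ave{\dot g\cdot\MM\dot g}&=XG/G_0,\qquad\ave{\dot g\cdot\MM v}=X,\\
\ave{v\cdot\MM v}&=X+\ave{\Sb\,\theta_bV_b}.
\end{aligned}
\]
It follows that
\be
G/G_0\le1+X^{-1}\ave{\Sb(\eta_b^2+\dot\eta_b)V_b}.
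\label{eq:up}
\ee
Since $\chi=\ave{\EE}/X$, relations \eqref{eq:ang}, \eqref{eq:low} and~\eqref{eq:up} give
\be
\frac{G_0}{1+\beta\chi}\le G\le(1+\beta\chi)\,G_0 .
\label{eq:both}
\ee
This applies in particular to the rotating grains of ensemble S. In ensemble I with $Y=\ell^{-2}{\bf 1}$, rotation invariance allows us to replace the angular factors in \eqref{eq:reuss} and~\eqref{eq:up} by their averages. This proves~\eqref{eq:bracket}.

\subsection{Anisotropic stress states}

Consider ensemble I with $\beta=0$ and any $Y$. For a symmetric $E$ with $\mathrm{tr}(Y^{-1}E)=0$, choose $A=Y^{-1}E$. Then $\dot\Psi=\rr\cdot E\rr$ and $\ddot\Psi=2\,\rr\cdot EY^{-1}E\rr$.

The mean of $\dot\EE=-\sum_b\omega_b\dot g_b$ vanishes, so $\sigma:E=0$ for all such $E$. Hence $\sigma$ is proportional to $Y^{-1}$. Identity~\eqref{eq:W1} now becomes
\be
E:C:E=2\,\mathrm{tr}(EY^{-1}ED)\quad\text{if }\ \sigma:E=0 .
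\label{eq:aniso}
\ee
On the five-dimensional space of strains against which the stress does no work, the stiffness is thus exactly proportional to the weighted indeterminacy $D$. This makes quantitative the distinction drawn in~\cite{AR} between the responses to the direction and to the intensity of the load.

\section{Weakly indeterminate networks\label{sec:poor}}

\subsection{Ratio of shear to bulk modulus}

The Reuss argument of~\cite{AR} takes the following form here. Equilibrium implies $\omega=\MM\kappa^{-1}\omega$, and $\sum_b\omega_b^2/\kappa_b=\frac53\EE$. Schwarz's inequality, applied to $e^E$ and $\kappa^{-1}\omega$, gives
\be
E:C:E\ge\frac{3\,\Omega\,(\sigma:E)^2}{5\ave{\EE}} .
\ee
Thus $C_{zzzz}\ge3G_0/5\chi$, and $B\ge3G_0/5\chi$ under isotropic stress. With Gaussian profiles we obtain, in isotropic ensemble I and in ensemble S respectively,
\be
\frac GB\le\frac53\chi,\qquad
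\frac{G}{C_{zzzz}}\le\frac53\chi(1+\beta\chi).
\label{eq:ratio}
\ee

It remains to show that large samples under a nonzero stress do reach small values of $\chi$. The energy density $F_\Omega=\ave{\EE}/\Omega$ is convex in any parameter on which the gaps depend linearly. It is locally bounded, uniformly in $\Omega$, by its value at $\UU=0$. Any sequence of sizes therefore has a subsequence along which $F_\Omega$ tends to a convex function $F$. What follows holds for every such limit.

\subsection{Stacks of rough grains}

Keep $Y$ fixed and vary $\lambda$. Raising $\ln\lambda$ lowers all gaps by the same amount, which in ensemble S is an oedometric compression. The slope of $F_\Omega$ with respect to $\ln\lambda$ is $\delta\sigma_{zz}/d^2$.

Appendix~\ref{app:stack} shows that $F=0$ for small $\lambda$ and $F>0$ for large $\lambda$. There is thus a threshold $0<\lambda_J<\infty$. By convexity, the slope at $\lambda>\lambda_J$ is at least $[F_\Omega(\lambda)-F_\Omega(\lambda_J)]/\ln(\lambda/\lambda_J)$. Hence the stress stays positive in the limit, and
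\be
\limsup_{\Omega\to\infty}\chi\le\frac{\ell^2}{d^2}\ln\frac{\lambda}{\lambda_J}.
\ee
The same appendix shows that the stress vanishes continuously at $\lambda_J$. On decompressing the stack toward its threshold, we therefore have
\be
G\to0,\qquad\frac{G}{\ell^2D_{zz}}\to1,\qquad\frac{G}{C_{zzzz}}\to0 ,
\ee
for both values of $\beta$.

\subsection{Isotropic networks}

In ensemble I, keep $\lambda$ fixed and let $Y=y{\bf 1}$, with $y=\ell^{-2}$. Increasing $y$ dilates the sample. The slope of $F_\Omega$ is $-\frac32\delta P$, with $P$ the pressure, so that
\be
\chi^{-1}=-\frac23\,\frac{d\ln F_\Omega}{d\ln y}.
\ee
Appendix~\ref{app:iso} shows that $F(y_0)>0$ at any given $y_0$ if $\lambda$ is large enough. It also shows that $F$ decreases faster than every power of $y$. The logarithmic slope of $F$ is therefore unbounded on the interval where $F>0$.

Slopes of convex functions converge wherever the limit is differentiable. Consequently, there are large isotropic states with positive pressure and arbitrarily small $\chi$. In those states $G/B$ is arbitrarily small, and the bracket~\eqref{eq:bracket} is arbitrarily narrow.

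\section{Comparison with earlier predictions\label{sec:comp}}

The Voigt estimate replaces $\MM$ by $\kappa$, and so ignores the smallness of the redundancies. Local relaxation schemes~\cite{LJ} improve on it, but miss the vanishing of $G$ with $H$~\cite{AR}. Earlier two-sided estimates of $G$ were obtained for nonrotating particles in two dimensions~\cite{KR}. The bounds~\eqref{eq:both} allow for rotations, and their accuracy increases as redundancy disappears.

Random-sign arguments~\cite{Wyart,Zac} keep only the diagonal of $\MM$ in~\eqref{eq:C}. For isotropic central forces they give
\[
G^{\rm diag}=\frac{1}{15\,\Omega}\ave{\Sb\,\rho_bK_{N,b}|\rr_b|^2},\qquad
B^{\rm diag}=\tfrac53G^{\rm diag}.
\]
Equation~\eqref{eq:main} has the same form, with $5\ell^2$ in place of $|\rr_b|^2$. However, \eqref{eq:ratio} excludes the ratio $G/B=3/5$ as soon as $\chi<9/25$. The off-diagonal terms are then essential. Our derivation sums them exactly, with all the correlations due to loop closure and to the selection of contacts.

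\section{Conclusions and perspectives\label{sec:conc}}

For ensembles I and S with Gaussian profiles, we have derived the proportionality between shear modulus and force indeterminacy observed in~\cite{AR}, together with its coefficient and the smallness of $G$ relative to the compressive modulus. No mean-field approximation is made. The lower bound~\eqref{eq:reuss} holds for a wider class of profiles and for oblique forces.

These results have definite limits. They concern sample averages, within the approximation of small displacements, which presupposes $\delta\ll\ell^2$. The centers of ensembles I and O have no excluded volume, and branch lengths are distributed in all three ensembles. Friction is represented by inclined asperities, without history dependence. $H$ is counted over asperities, including redundant ones within a pair. We have not shown that $B/\bar K$ tends to a positive limit, nor that ensemble I has a sharp threshold. A proof of~\eqref{eq:law} for monodisperse beads assembled by molecular dynamics remains open.

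If the law of the centers changes under shear, identities \eqref{eq:W1} and~\eqref{eq:W2} acquire covariances between the forces and that change. Estimating them would be the next step toward such packings.

\appendix

\section{Regularity of equilibrium states\label{app:reg}}

\emph{Finite number of contacts.} For bounded $\UU$, $(\RR\UU)_b$ is $O(1+|\rr_b|)$ in I and S, because $\rr\cdot W\rr=0$. In O it is $O(|\nn_b|(1+|\rr_b|))$. In all cases it is $o(w_b)$. By~\eqref{eq:hyp}, an asperity that closes for bounded $\UU$ and $s$ must satisfy $\xi_b>cw_b-c'$, for some positive constants. The mean number of those asperities is finite.

\emph{Existence.} We claim that $\RR\UU\le0$ on all asperities implies $\RR\UU=0$. In I, the inequality $\rr\cdot(\uu_i-\uu_j)\le0$ for all images forces $\uu_i=\uu_j$. In O, the vectors $\nn$ of each pair are dense in space.

In S, for given $i$, $j$ and ${\bf t}$, $(\RR\UU)_b$ is an affine function of the horizontal part of $\rr$. It is bounded above over the images, hence constant, and may be evaluated at $\rr=d{\bf e}_z$. Its sum over ${\bf t}$ is then $3d(\uu_i-\uu_j)_z$. The further sum over all $i,j$ in adjacent layers is zero, so every term vanishes.

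By compactness, finitely many asperities suffice to make $\EE$ grow without bound in all directions transverse to $\ker\RR$. A minimizer thus exists. It stays bounded, modulo $\ker\RR$, when $s$ or one gap runs over a bounded interval. On such an interval the problem involves a fixed finite set of asperities.

\emph{Derivatives.} By convex duality,
\be
-\EE=\min_{\omega\ge0,\ \RR^T\omega=0}\Sb\big[g_b\omega_b+\tfrac35k_b^{-2/3}\omega_b^{5/3}\big].
\label{eq:dual}
\ee
The function minimized is strongly convex on bounded sets, its gradient is Lipschitz in the parameter, and the constraints are fixed. The forces are therefore unique and Lipschitz in the parameter. In particular, they are differentiable almost everywhere and are the integrals of their derivatives.

At a point of differentiability, $\dot\omega_b=0$ wherever $\omega_b=0$, since $\omega_b\ge0$. Closed contacts stay closed nearby, and on them $\Delta+g$ stays in the range of $\RR$. This justifies~\eqref{eq:omdot} almost everywhere.

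\emph{Averages.} Convexity of $V_b$ and $\RR^T\omega=0$ give
\be
\EE(g')\ge\EE(g)-\Sb\,\omega_b(g_b'-g_b).
\label{eq:sub}
\ee
This identifies the slopes used in Section~\ref{sec:poor}. Now take $g'=g-\frac12c_1\delta w$, and bound $\EE(g')$ by its value at $\UU=0$. The mean of that value is proportional to the integral of $|\nn|^{-\beta}e^{-\Psi+c_1w/2}$ over pairs and vectors $\nn$. It is finite since $\beta<3$. Thus $\ave{\EE}$ and $\ave{\sum_b\omega_bw_b}$ are finite.

The energy and both quantities $Q$ of Section~\ref{sec:moduli} are therefore integrable. They satisfy $Q(1)-Q(0)=\int_0^1\dot Q\,ds$, and the expression found for $\dot Q$ has the same law at every $s$. For~\eqref{eq:W1}, $\dot Q$ is the sum of the nonnegative term $v\cdot\MM v$ and of integrable terms. Tonelli's theorem then shows that $\ave{v\cdot\MM v}$ is finite and that $\ave{\dot Q}=0$. For~\eqref{eq:W2}, $e\cdot\MM v$ is integrable by Schwarz's inequality when $G$ is finite, and Fubini's theorem applies. If $G$ is infinite, \eqref{eq:reuss} needs no proof.

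\section{Integration over the gaps\label{app:parts}}

The Mecke formula~\cite{LP} states that the mean of a nonnegative sum over the points of a Poisson process is the integral, against the intensity, of the mean contribution of one inserted point. For given centers, pair and $\nn$, the intensity in $g$ is proportional to $e^{g/\delta}$.

Insert an asperity with gap $g$, and let $\omega(g)$ be its force coefficient after relaxation. It vanishes for large $g$. Equation~\eqref{eq:omdot}, with this gap as the only varying parameter, gives $d\omega/dg=-\MM_{bb}=-\rho\kappa$. Hence $\omega(g)=\int_g^\infty\rho\kappa\,dg'$. Exchanging the integrations,
\[
\int e^{g/\delta}\omega\,dg=\delta\int e^{g/\delta}\rho\kappa\,dg .
\]
Multiplying by the positive and negative parts of each component of $\nn\otimes\rr$ and averaging, we obtain~\eqref{eq:D}. Similarly, $dV/dg=-\rho\omega$ leads to~\eqref{eq:E}.

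\section{Threshold of large stacks\label{app:stack}}

\emph{Small $\lambda$.} Let $g^*$ be the smallest gap of a pair. The variable $e^{g^*/\delta}$ is exponential, with rate $\Lambda=\lambda\int e^{-\Psi}d\pi_\rr$. Hence $\ave{e^{-g^*/2\delta}}=\sqrt{\pi\Lambda}$. The sum of $\sqrt{\pi\Lambda}$ over the upward pairs of a grain is at most some $\zeta\propto\sqrt\lambda$, whatever the shifts.

The pairs along an upward path of $L$ steps are distinct. By Markov's inequality, the probability that some such path has $\sum g^*\le0$ is at most $L^3\zeta^L$. Suppose none has.

Since $\nu_z=d$, vertical force balance makes $\omega$ a conserved upward flow. It is a nonnegative combination of closed paths, each of which splits into paths of $L$ steps. Thus $\sum_b\omega_bg_b>0$ unless $\omega=0$. But equilibrium gives $\sum_b\omega_bg_b=-\sum_b\omega_b\Delta_b\le0$, so the sample is unloaded. The energy at $\UU=0$ has a second moment $O(\Omega^2)$. Schwarz's inequality therefore gives $F=0$ when $\zeta<1$.

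\emph{Large $\lambda$.} The vertical through a grain crosses one square of the next layer. Let $p_1,\dots,p_4$ be the bilinear interpolation weights of its corners, so that $\sum_jp_j\rr_j=d{\bf e}_z$. On each of these four pairs, assign $\omega=\alpha p_j/3$ to the highest asperity of each type.

The resultant on each pair is central, so moments balance. By translation symmetry within the layers, each grain receives opposite vertical forces from above and below. These trial forces are thus admissible in~\eqref{eq:dual}. Their mean gaps are at most $\delta(c-\ln\lambda)$, whence
\[
d^3F_\Omega\ge\alpha\delta(\ln\lambda-c)-c'\alpha^{5/3},
\]
with $c,c'$ independent of $L$. This is positive for $\ln\lambda>c$ and small $\alpha$.

\emph{Continuity of the stress.} The sum of $1-\rho_b$ over closed contacts is the rank of $\RR$, at most $6L^3$. H\"older's inequality gives
\[
\Sb\,\omega_b\le\Sb\,\rho_b\omega_b+(6L^3)^{2/5}\big(\Sb\,\omega_b^{5/3}\big)^{3/5}.
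\]
As $k_b$ is bounded in S, \eqref{eq:E} yields $\sigma_{zz}\le c\,(F_\Omega+F_\Omega^{3/5})$. The limit of this bound tends to zero at $\lambda_J$.

\section{Dilation of large isotropic samples\label{app:iso}}

\emph{Positive energy.} Let $S_b$ be the area of the Voronoi facet between two neighboring centers. Assign $\omega_b=\alpha S_b/|\rr_b|$ to their highest asperity. These forces balance, since the area vectors of a polyhedron sum to zero. Given the centers, the mean gap is $\delta(y_0|\rr_b|^2/2-\ln\lambda-\gamma)$, where $\gamma$ is Euler's constant.

Use these trial forces in~\eqref{eq:dual} when no ball of radius $\ln\Omega$ is empty and all periods exceed $10\ln\Omega$, in units where $n_0=1$. Use zero forces otherwise. The first event has a probability tending to one. On it, each Voronoi cell is determined by the centers within a distance $2\ln\Omega$.

The mean sums per unit volume in~\eqref{eq:dual} thus tend to their values for the infinite Poisson--Voronoi tessellation. These are finite, because cell diameters have rapidly decaying tails and $|\rr|^{-5/3}$ is locally integrable. We get $F(y_0)\ge\alpha(c\ln\lambda-c')-c''\alpha^{5/3}$ with $c>0$. This is positive for large $\lambda$ and small $\alpha$.

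\emph{Rapid decay.} Choose units with $\ell=\delta=1$. The density becomes $\phi=n_0y^{-3/2}$, and $F$ is multiplied by a fixed power of $y$. Fix an integer $m$, and set $J=(2m+2)^2$ and $a_{\max}=\phi^{-m}$. Constants below depend on $m$ and $\lambda$, but not on $\phi$ or $\Omega$.

We may assume that all periods exceed $10a_{\max}$. Indeed, the other cells have vanishing probability as $\Omega\to\infty$, and the mean energy density at $\UU=0$ does not depend on the cell.

Let $f_1,\dots,f_J$ be convex functions with $f_l(\xx)-|\xx|^2/2$ periodic. Define trial displacements by
\be
\uu_i=\frac1{4J}\sum_{l=1}^J\big[\nabla f_l(\xx_i)-\xx_i\big].
\ee
They give
\be
\Delta_b=\xi_b-\frac{|\rr|^2}{4}-\frac1{4J}\sum_l\rr\cdot\big[\nabla f_l(\xx_i+\rr)-\nabla f_l(\xx_i)\big].
\label{eq:trial}
\ee
Each term of the sum is nonnegative by convexity. Call a pair \emph{bad} if its largest height $\xi^*$ exceeds $|\rr|^2/4$. Only bad pairs can store energy.

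To each bad pair attach the ball of center $\xx_i$ and radius $a=4J\xi^*/|\rr|>|\rr|$. Treat the balls with $a\le a_{\max}$ in order of decreasing radius. Give each, if possible, one of $J$ colors, keeping balls of the same color disjoint. Inside a ball of color $l$, set
\[
f_l=\tfrac12|\xx|^2-\tfrac12(a-|\xx-\xx_i|)^2 ,
\]
and set $f_l=|\xx|^2/2$ elsewhere. Inside the ball, $f_l$ is $a|\xx-\xx_i|$ plus an affine function, and its gradient is continuous across the boundary. So $f_l$ is convex. At the center we take the subgradient $\xx_i$.

For a pair of color $l$, term $l$ in~\eqref{eq:trial} contributes $a|\rr|/4J=\xi^*$. All its contacts are therefore open. Two kinds of bad pairs remain, and for both $\Delta_b\le\xi_b-|\rr|^2/4$.

Those with $a>a_{\max}$ have $|\rr|<4J\xi^*/a_{\max}$. Integrating $|\rr|^{-\beta}$, their mean energy density is $O(a_{\max}^{\beta-3})=O(\phi^{m/2})$.

The others could not be colored. The center of the ball of such a pair lies within the doubled balls of at least $J$ other bad pairs, all with $a\le a_{\max}$. Two grains form at most one such pair, given the size of the cell. By the choice of $J$, we can list $m$ of these pairs so that each involves a grain absent from the original pair and from its predecessors.

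We count these lists with the Mecke formula, conditionally on the original pair. A step adding one new grain contributes a factor $O(\phi)$, since the probability of being bad is integrable in $\rr$. A step adding two new grains contributes a constant times
\[
\phi^2\int\ave{a^3\,{\bf 1}_{\{\text{bad},\ a\le a_{\max}\}}}\,d^3r
=O(\phi^2\ln a_{\max})=O(\phi).
\]
The conditional probability of remaining uncolored is thus $O(\phi^m)$, and so is the mean energy density of these pairs. Since $m$ is arbitrary, $F$ decreases faster than every power of $y$.

\end{document}
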